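# Domains of attraction of composition schemes: a characterization of the Mittag-Leffler limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banderier, Kuba, and Wallner proved that the number of components in a critical composition scheme $F(z,u)=G(uH(z))M(z)$ has a three-parameter Mittag-Leffler limit law when $G$, $H$, and $M$ are $\Delta$-analytic with suitable power singularities. We turn their theorem into an equivalence. We assume only that $G'$ is regularly varying along the real axis and that $H$ is aperiodic. The limit law then holds, for some monotone normalization, if and only if $1-H$ and $M$ are regularly varying and finitely many explicit coefficient sums are negligible. Convergence of all exponential moments and a local limit theorem follow.

We also determine which positive limit laws are possible. They are the Mittag-Leffler laws and two boundary families, made of beta laws and of mixtures of two gamma laws. Applications include the mixed Poisson phase transition and schemes with a natural boundary.

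## 1. Introduction

A lattice walk decomposes into a sequence of arches and a final piece that avoids the axis. A connected mapping decomposes into trees arranged along a cycle. Such decompositions lead to generating functions
$$F(z,u)=G(uH(z))\,M(z)=\sum_{n,k}f_{n,k}z^nu^k ,$$
where $G=\sum_k g_kz^k$, $H=\sum_{j\ge1}h_jz^j$, and $M=\sum_i m_iz^i\neq0$ have nonnegative coefficients. Put $f_n=\sum_kf_{n,k}$ and $F(z)=F(z,1)$. The number of $H$-components, or *core size*, is the random variable $X_n$ with $\mathbb P\{X_n=k\}=f_{n,k}/f_n$.

**Definition 1.1 (Critical scheme).** The scheme is *critical* if the radii of convergence satisfy $0<H(\rho_H)=\rho_G<\infty$ and $\rho_M\ge\rho_H$.

Critical schemes were studied in [3] in connection with planar maps. Banderier, Kuba, and Wallner [4, Theorem 4.1] treated $\Delta$-analytic functions with singular exponents $\lambda_G,\lambda_H,\lambda_M$, where $0<\lambda_H<1$. In their *pure* case, either $\lambda_G<0$, or $0<\lambda_G<1$ and $\lambda_M>\lambda_G\lambda_H$. They showed that $X_n/n^{\lambda_H}$ then converges, in distribution, in moments, and locally, to a multiple of a three-parameter Mittag-Leffler law.

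Stufler [15] replaced analytic continuation by coefficient asymptotics. For $M=1$, he later required only regularly varying $g_k$, a regularly varying tail of $(h_j)$, and a pointwise bound on $h_j$ [16, Section 3], using a theorem of Doney [9]. The boundary exponents $0$ and $1$ are treated in [6] and [1]. These works give sufficient conditions.

Renewal theory provides necessary conditions in two special situations.

- For $G=1/(1-z)$ and $M=(1-H)/(1-z)$, the core size counts the renewals up to time $n$. Darling and Kac [8] showed that a nondegenerate limit forces regular variation. Here $f_n=1$ and $X_n$ is stochastically increasing in $n$. Both properties fail for general schemes.
- For $G=1/(1-z)$ and $M=1$, Caravenna and Doney [7] found the exact criterion for $f_n$ to have the expected asymptotics, *assuming* a regularly varying tail. Doney's preprint [10, Theorem 9] states an extension to regularly varying $g_k$, with the details of the proof omitted.

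Our first objective is to find all pairs $(H,M)$ for which the conclusion of [4, Theorem 4.1] holds, without assuming regular variation of either function. Our second objective is to show that no fourth parameter can appear in the limit.

## 2. New main results

### 2.1. The schemes under study

Rescaling $G$, $H$, and $M$ does not change the law of $X_n$, so we take $\rho_H=\rho_G=H(1)=1$. Throughout, $H$ is *aperiodic*: the differences of the indices $j$ with $h_j>0$ have greatest common divisor $1$. For $x>0$ put
$$A(x)=\frac{-1}{\log H(e^{-1/x})},\qquad V(x)=\sum_kkg_ke^{-k/x},\qquad W(x)=M(e^{-1/x}).$$
The function $A$ is an increasing bijection of $(0,\infty)$, and we write $B=A^{-1}$.

Let $\mathrm{RV}(\sigma)$ denote the functions that are regularly varying at infinity with index $\sigma$. Our only other standing hypothesis is
$$V\in\mathrm{RV}(\theta+1)\quad\text{for some }\theta>-1. \tag{G}$$
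Sequences have $\theta=1$ and cycles have $\theta=0$. In the notation of [4], $\theta=-\lambda_G$. The individual coefficients $g_k$ may be irregular.

**Definition 2.1 (Scaling limit).** A random variable $X$ with values in $(0,\infty)$ is a *scaling limit* of the scheme if $X_n/a_n\to X$ in distribution for some positive nondecreasing sequence $a_n\to\infty$. When $\theta\le0$, we also require $\mathbb E X_n/a_n\to\mathbb EX<\infty$.

We call $(\alpha,\gamma)$ *admissible* if $0<\alpha<1$ and $\gamma\ge0$, with $\gamma=0$ when $\theta\le0$. We always write $\beta=\alpha\theta$.

Our first main result, Theorem 4.1, says that $\mathrm{ML}(\alpha,\beta,\gamma)$ is a scaling limit if and only if
$$A\in\mathrm{RV}(\alpha),\qquad W\in\mathrm{RV}(\gamma), \tag{R}$$
and one explicit condition holds for each integer $r\ge0$ with $\beta+r\alpha\le1$. Our second main result, Theorem 5.1, lists the possible scaling limits.

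### 2.2. Phase transitions

The real-axis condition (R) is sometimes sufficient by itself. The table shows the two thresholds at which this changes. "Regular" refers to a one-sided bound on $m_n$, stated in Theorem 4.6. The failures are constructed in Section 7.2.

| Information on the coefficients | (R) suffices if | (R) can be insufficient if |
|---|---|---|
| none | $\beta>1$ | $\beta<1$ |
| $M$ regular | $\alpha+\beta+\gamma>1$ | $\alpha+\beta+\gamma<1$ |
| $M$ regular and $h_n=O(1/(nA(n)))$ | always | never |

### 2.3. Plan of the paper

Section 3 gathers the classical tools. Section 4 contains the characterization. One step of its proof is deferred to Section 5, which classifies the limit laws and does not use Section 4. Section 6 counts components of prescribed sizes, and Section 7 gives examples.

## 3. Regular variation, stable laws, and Mittag-Leffler distributions

The letters $c,C$ denote positive constants that may change from line to line.

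### 3.1. Regular variation

We use the uniform convergence theorem, Potter's bounds, and Karamata's theorems [5, Chapter 1]. We also use the *characterization theorem* [5, Theorem 1.4.1]: a positive measurable function $\varphi$ is regularly varying as soon as $\varphi(\lambda x)/\varphi(x)$ has a finite positive limit for every $\lambda$ in some interval.

By (G) and the continuity theorem for Laplace transforms,
$$\frac1{V(x)}\sum_kkg_k\,\delta_{k/x}\longrightarrow\frac{y^\theta\,dy}{\Gamma(\theta+1)}\qquad(x\to\infty). \tag{1}$$
The convergence is vague, and it extends to continuous test functions with exponential decay. Hence $G'$ and $zG'$ satisfy (G) with $\theta+1$ in place of $\theta$, and their functions $V$ are asymptotic to $(\theta+1)xV(x)$. For $\theta>0$, integration gives
$$G(e^{-1/x})\sim \frac{V(x)}{\theta x}\in\mathrm{RV}(\theta). \tag{2}$$

### 3.2. Stable laws

Let $S_k$ be a sum of $k$ independent copies of a variable $\xi$ with $\mathbb P\{\xi=j\}=h_j$. By aperiodicity, there are $0<c_1<c_2$ such that $\mathbb P\{S_k=n\}>0$ for $c_1k\le n\le c_2k$ and large $k$. With (1), this shows that $f_n>0$ for large $n$, so $X_n$ is well defined.

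Since $\min(y,1)\le C(1-e^{-y})$,
$$\mathbb P\{\xi>x\}+\frac1x\sum_{j\le x}jh_j\le\frac C{A(x)}. \tag{3}$$

Now let $A\in\mathrm{RV}(\alpha)$ with $0<\alpha<1$. Then $\mathbb P\{\xi>x\}\sim1/(\Gamma(1-\alpha)A(x))$. Let $q_x$ be the stable density with Laplace transform $e^{-x\lambda^\alpha}$. It is uniformly continuous on $\mathbb R$, positive on $(0,\infty)$, and zero elsewhere. Since $\mathbb Ee^{-\lambda S_k/B(k)}\to e^{-\lambda^\alpha}$, Gnedenko's local limit theorem [13, Theorem 4.2.1] gives
$$\sup_j\big|B(k)\,\mathbb P\{S_k=j\}-q_1(j/B(k))\big|\longrightarrow0. \tag{4}$$

### 3.3. Mittag-Leffler distributions

For admissible $(\alpha,\gamma)$, consider the Wright function
$$\psi(x)=\sum_{j\ge0}\frac{(-x)^j}{j!\,\Gamma(\gamma-j\alpha)}.$$
For $x>0$, the Laplace transform of $y\mapsto y^{\gamma-1}\psi(xy^{-\alpha})$ is $\lambda^{-\gamma}e^{-x\lambda^\alpha}$; see [11]. Let $\mu_\gamma$ be the measure on $[0,\infty)$ with Laplace transform $\lambda^{-\gamma}$, so that $\mu_0=\delta_0$. Then
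$$\psi(x)=\int q_x(1-y)\,\mu_\gamma(dy)>0\qquad(x>0). \tag{5}$$
Integrating the Laplace identity at $\lambda=1$ against $x^{t-1}dx$ gives, for $\operatorname{Re}t>0$,
$$Z_t:=\int_0^\infty x^{t-1}\psi(x)\,dx=\frac{\Gamma(t)}{\Gamma(\alpha t+\gamma)}.$$
If $\gamma=0$, then $\psi(0)=0$, and the identity extends to $\operatorname{Re}t>-1$ with $Z_0=\alpha$.

**Definition 3.1 (Three-parameter Mittag-Leffler distribution, after [4]).** The law $\mathrm{ML}(\alpha,\beta,\gamma)$ has density $x^{\theta-1}\psi(x)/Z_\theta$ on $(0,\infty)$. Its moments are $\mathbb EX^s=Z_{\theta+s}/Z_\theta$.

## 4. Extended composition scheme

For $x\ge1$ and integers $r\ge0$ put
$$b_r(x)=\frac{V(A(x))A(x)^{r-1}}x,\qquad b_r(0)=1,\qquad\Lambda(x)=b_0(x)W(x).$$
Under (R), $b_r\in\mathrm{RV}(\beta+r\alpha-1)$ and $\Lambda\in\mathrm{RV}(\beta+\gamma-1)$. Adapting the terminology of [7], we call a quantity $Q(\delta,n)\ge0$ *negligible* if
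$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac{Q(\delta,n)}{\Lambda(n)}=0.$$
Finally, with $H_{>j}(z)=\sum_{i>j}h_iz^i$, let
$$e_r(n,j)=[z^{n-j}]\,M(z)H_{>j}(z)^r,\qquad I_r(\delta,n)=\sum_{0\le j\le\delta n}b_r(j)\,e_r(n,j).$$

**Theorem 4.1 (Domain of attraction of the Mittag-Leffler law).** *Consider a critical scheme with $H$ aperiodic and $G$ satisfying* (G). *For admissible $(\alpha,\gamma)$, the following are equivalent.*

(a) *A variable $X$ with law $\mathrm{ML}(\alpha,\beta,\gamma)$ is a scaling limit.*

(b) *Condition* (R) *holds, and $I_r$ is negligible for every integer $r\ge0$ with $\beta+r\alpha\le1$.*

*In this case $a_n\sim A(n)$, and for every real $t$,*
$$f_n\sim\frac{Z_\theta\,\Lambda(n)}{\Gamma(\theta+1)},\qquad\mathbb Ee^{tX_n/A(n)}\to\mathbb Ee^{tX}. \tag{6}$$
*In particular, all moments converge. Uniformly for $x=k/A(n)$ in compact subsets of $(0,\infty)$,*
$$\mathbb P\{X_n=k\}\sim\frac{\Gamma(\theta+1)A(n)}{Z_\theta V(A(n))}\,g_k\,\psi(x). \tag{7}$$
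*If $(g_k)$ is regularly varying, the right-hand side is asymptotic to $x^{\theta-1}\psi(x)/(Z_\theta A(n))$.*

**Remark 4.2 (Meaning of the conditions).** The sum $I_r$ measures the structures in which the $M$-part and $r$ large components contain almost all the atoms. For $\beta>1$, statement (b) is simply (R).

We prepare the proof with two lemmas and a proposition. Write $w_k(n)=[z^n]M(z)H(z)^k$, so that $f_{n,k}=g_kw_k(n)$.

**Lemma 4.3 (Large cores).** *Assume* (R). *Uniformly for $k/A(n)$ in compact subsets of $(0,\infty)$,*
$$w_k(n)\sim\frac{W(n)}n\,\psi\big(k/A(n)\big). \tag{8}$$
*For $\delta>0$ and continuous $\chi$ with $|\chi(x)|\le Ce^{Cx}$,*
$$\frac1{\Lambda(n)}\sum_{k>A(\delta n)}f_{n,k}\,\chi\Big(\frac k{A(n)}\Big)\to\frac1{\Gamma(\theta+1)}\int_{\delta^\alpha}^\infty\chi(x)x^{\theta-1}\psi(x)\,dx. \tag{9}$$

*Proof.* Let $k/A(n)\to x>0$. Then $B(k)/n\to x^{1/\alpha}$, so (4) gives $\sup_j|n\mathbb P\{S_k=j\}-q_x(j/n)|\to0$. The measures $W(n)^{-1}\sum_im_i\delta_{i/n}$ converge vaguely to $\mu_\gamma$, because their Laplace transforms converge. They give mass at most $e$ to $[0,1]$. Since $w_k(n)=\sum_im_i\mathbb P\{S_k=n-i\}$, formula (8) follows from (5).

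Next write $MH^k=H^{\lceil k/2\rceil}\cdot MH^{\lfloor k/2\rfloor}$. Bound the coefficients of the first factor by (4), and the partial sums of the second by evaluation at $e^{-1/x}$. For all $k,n\ge0$ and $x>0$, this gives
$$w_k(n)\le\frac C{B(k+1)}\,e^{n/x}\,W(x)\,e^{-\lfloor k/2\rfloor/A(x)}. \tag{10}$$
Take $x=n/\lambda$ with $\lambda$ large. For any fixed $L$, we obtain $nw_k(n)/W(n)\le C_{\delta,L}e^{-Lk/A(n)}$ for $k>A(\delta n)$ and large $n$. Finally,
$$\frac{f_{n,k}}{\Lambda(n)}=\frac{kg_k}{V(A(n))}\cdot\frac{A(n)}k\cdot\frac{nw_k(n)}{W(n)},$$
so (1), (8), and this exponential bound give (9). ∎

It remains to understand small cores. Let $G_y(z)=\sum_{k\le A(y)}g_kz^k$, and put
$$T(y,n)=\sum_{k\le A(y)}f_{n,k},\qquad u_r^y(j)=[z^j]\,G_y^{(r)}(H(z)).$$
Pointing an atom, that is, applying $z\,\frac d{dz}$, gives the classical identity
$$j\,u_r^y(j)=\sum_{i=1}^jih_i\,u_{r+1}^y(j-i). \tag{11}$$
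Let $R\ge0$ be the least integer with $\beta+(R+1)\alpha>1$.

**Lemma 4.4 (High derivatives).** *Under* (R) *there is $\eta>0$ such that, for all $j,y\ge1$,*
$$u_R^y(j)\le C\,b_R(j)\min(1,y/j)^\eta.$$

*Proof.* Put $y'=\min(j,y)$. Apply (10) with $M=1$ and $x=j$. For $k\le A(y)$ we have $e^{-k/(2A(j))}\le Ce^{-k/(2A(y'))}$. Hence
$$\max_{0\le i\le j}u_{R+1}^y(i)\le C\sum_{k\ge1}\frac{k^{R+1}g_k}{B(k)}\,e^{-k/(2A(y'))}.$$
The block $2^l\le k<2^{l+1}$ contributes at most $CQ(2^l)e^{-2^{l-1}/A(y')}$, where $Q(x)=x^RV(x)/B(x)$. The index of $Q$ is $R+\theta+1-1/\alpha>0$. By Potter's bounds, the whole sum is at most $CQ(A(y'))=Cb_{R+1}(y')$.

Now (11) and (3) give
$$u_R^y(j)\le C\,\frac{b_{R+1}(y')}{A(j)}=C\,b_R(j)\,\frac{b_{R+1}(y')}{b_{R+1}(j)}.$$
Since $b_{R+1}$ has positive index, Potter's bounds finish the proof. ∎

The next proof separates the largest components from the others, as is done for renewal processes in [7, 10]. Lemma 4.4 takes the place of the local large deviation estimates used there.

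**Proposition 4.5 (Small cores).** *Assume* (R). *Then $T(\delta n,n)$ is negligible if and only if $I_r$ is negligible for all $r\ge0$ with $\beta+r\alpha\le1$. In that case,*
$$w_r(n)=o(\Lambda(n))\quad\text{for every fixed }r\ge0. \tag{12}$$

*Proof.* A *configuration* is a tuple $(i;x_1,\dots,x_k)$ with $i\ge0$, parts $x_l\ge1$, and sum $n$. Its weight is $m_ig_k\prod_lh_{x_l}$. Let $x_{(1)}\ge\dots\ge x_{(k)}$ be the ordered parts, and let $j_r=\sum_{l>r}x_{(l)}$.

We say that the configuration *splits at $r$* if $r=0$ or $x_{(r)}>j_r$. The $r$ largest parts are then exactly those exceeding $j_r$. So the configurations with $k$ parts that split at $r$ with $j_r=j$ have total weight
$$g_k\binom kr\,\mathbb P\{S_{k-r}=j\}\,e_r(n,j). \tag{13}$$

*Necessity.* Let $T(\delta n,n)$ be negligible. Given $r$, choose $k\ge r$ with $g_k>0$ and $i$ with $h_i>0$. Then $w_k(n)=o(\Lambda(n))$, and $h_i^{k-r}w_r(n)\le w_k(n+(k-r)i)$. This proves (12).

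Sum (13) over $A(j)/2<k\le A(j)$. By (4) and (1), the result is at least $c\,b_r(j)e_r(n,j)$ for all $j\ge j_*$, where $j_*$ is a constant. For fixed $r$, distinct values of $j$ give disjoint sets of configurations. Hence
$$I_r(\delta,n)\le C\,T(\delta n,n)+C\sum_{j<j_*}w_r(n-j),$$
and $I_r$ is negligible.

*Sufficiency.* The hypothesis covers $I_1,\dots,I_R$, by the minimality of $R$. It also covers $I_0$ unless $\beta>1$. In that case $b_0$ has positive index, so $I_0\le eW(n)\max_{j\le\delta n}b_0(j)$ is negligible as well.

Assign to each configuration the largest $r\le\min(R,k)$ at which it splits, together with $j=j_r$. We bound the weight of the configurations with $k\le A(y)$ and given $(r,j)$.

If $j=0$, then $k=r$, and this weight is at most $g_re_r(n,0)$.

If $j\ge1$, then $k>R$, because every configuration splits at $k$. For $r<l\le R$ we have $x_{(l)}\le j_l$, and so $j_{l-1}\le2j_l$. With $q=R-r$, this gives $j_R\ge2^{-q}j$. Thus, after deleting any $q$ or fewer of the $k-r$ small parts, the remaining small parts still sum to at least $2^{-q}j$. Consequently
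$$\sum x_{l_1}\cdots x_{l_q}\ge(2^{-q}j)^q,$$
where the sum is over ordered $q$-tuples of distinct indices of small parts.

We use this inequality to mark $q$ small parts. There are at most $k(k-1)\cdots(k-R+1)$ ways to position the $r$ large and $q$ marked parts. The weight is therefore at most
$$e_r(n,j)\Big(\frac{2^q}j\Big)^q\sum_{i_1+\dots+i_q\le(1-2^{-q})j}\Big(\prod_{l=1}^qi_lh_{i_l}\Big)\,u_R^y(j-i_1-\dots-i_q).$$
By Lemma 4.4 and (3), this is at most $Ce_r(n,j)A(j)^{-q}b_R(j)\min(1,y/j)^\eta$. Since $A^{-q}b_R=b_r$, summing over $(r,j)$ gives
$$T(y,n)\le C\sum_{r=0}^R\sum_{j=0}^nb_r(j)\,e_r(n,j)\min(1,y/j)^\eta,$$
where the minimum is $1$ for $j=0$.

Take $y=\delta n$ and fix $\varepsilon\in(0,1)$. For $\varepsilon n<j\le n$ we have $b_r(j)\le C_\varepsilon b_r(n)$. Moreover,
$$\sum_{j>\varepsilon n}e_r(n,j)\le\mathbb P\{\xi>\varepsilon n\}^r\sum_{i\le n}m_i\le C_\varepsilon A(n)^{-r}W(n).$$
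Therefore
$$T(\delta n,n)\le C\sum_{r=0}^RI_r(\varepsilon,n)+C_\varepsilon\delta^\eta\Lambda(n).$$
Divide by $\Lambda(n)$ and let $n\to\infty$, then $\delta\downarrow0$, then $\varepsilon\downarrow0$. ∎

*Proof of Theorem 4.1.* Assume (b). By Proposition 4.5, $T(\delta n,n)$ is negligible. Letting $\delta\downarrow0$ in (9) gives the asymptotics of $f_n$, and $\mathbb E\chi(X_n/A(n))\to\mathbb E\chi(X)$ for every $\chi$ allowed there. This proves (a) and (6). Formula (7) follows from (8). If $(g_k)$ is regularly varying, Karamata's theorem gives $g_k\sim V(k)/(\Gamma(\theta+1)k^2)$, which yields the last assertion.

Assume (a). Corollary 5.3 below gives (R) and $a_n\sim A(n)$. Since $\mathbb P\{X_n>A(n)\}\to\mathbb P\{X>1\}>0$, formula (9) with $\delta=1$ shows that $f_n=O(\Lambda(n))$. Moreover $T(\delta n,n)/f_n\to\mathbb P\{X\le\delta^\alpha\}$, which tends to $0$ with $\delta$. So $T(\delta n,n)$ is negligible, and Proposition 4.5 gives (b). ∎

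When $M$ has no exceptionally large coefficients, one condition is enough.

**Theorem 4.6 (Regular prefactor).** *Assume* (G) *and* (R) *with $(\alpha,\gamma)$ admissible. Suppose that $M$ is regular, meaning that*
$$m_n=O(W(n)/n)\ \text{ if }\theta>0,\qquad m_n\sum_{k\le A(n)}g_k=o(\Lambda(n))\ \text{ if }\theta\le0.$$
*Then the equivalent statements of Theorem 4.1 hold if and only if*
$$I(\delta,n)=\sum_{1\le j\le\delta n}h_{n-j}\,A(j)\Lambda(j)$$
*is negligible. This is always the case if $\alpha+\beta+\gamma>1$, or if $h_n=O(1/(nA(n)))$.*

**Remark 4.7.** For $M=1$ and $G=1/(1-z)$, this is the criterion of Caravenna and Doney [7]. For $M=1$ and regularly varying $g_k$, it is the one stated by Doney [10]. The new features here are the prefactor, which shifts the threshold by $\gamma$, and the weaker hypothesis on $G$.

*Proof of Theorem 4.6.* By Proposition 4.5, we must compare $I(\delta,n)$ with $T(\delta n,n)$.

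*Necessity.* For $j<n/2$, consider the configurations with a part equal to $n-j$ and with $A(j)/2<k\le A(j)$. That part is unique, so their weight is $h_{n-j}\sum_kkg_kw_{k-1}(j)$. By (8) and (1), this is at least $c\,h_{n-j}A(j)\Lambda(j)$ for $j\ge j_*$. These terms of $I(\delta,n)$ thus sum to at most $CT(\delta n,n)$. The remaining terms are $o(\Lambda(n))$, since (12) with $r=1$ implies $h_n=o(\Lambda(n))$.

*Sufficiency.* For $\theta>1/\alpha$, Proposition 4.5 imposes no condition. By descending induction, a device also used in [7], we may assume the claim for $\theta+1$.

Mark with a tilde the quantities of the scheme $(G',H,M)$. Then $\tilde\Lambda\sim(\theta+1)A\Lambda$, and $\tilde I(\delta,n)\le CA(n)I(\delta,n)$. The prefactor is regular for this scheme too; for $\theta\le0$ this follows from $\sum_{k\le x}g_k\ge cV(x)/x$. By induction, $\tilde T(\delta n,n)$ is negligible relative to $\tilde\Lambda$, and $\tilde f_j\le CA(j)\Lambda(j)$ for $j\ge1$.

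In $T(y,n)=\sum_im_iu_0^y(n-i)$, apply (11) to the terms with $i<n/2$. This gives
$$T(\delta n,n)\le G_{\delta n}(1)\max_{n/2\le i\le n}m_i+\frac2n\sum_{0\le j<n}(n-j)\,h_{n-j}\,\tilde T(\delta n,j).$$
Let $\delta\le1/2$ and fix $\varepsilon\in(0,1)$. We bound the right-hand side in three pieces.

- The first term is at most $(C\delta^\beta+o(1))\Lambda(n)$ if $\theta>0$, by (2). It is $o(\Lambda(n))$ if $\theta\le0$.
- The terms $j\le\varepsilon n$ contribute at most $CI(\varepsilon,n)+Ch_n$, and $h_n\le CI(\varepsilon,n+1)$.
- For $j>\varepsilon n$ we have $\tilde T(\delta n,j)\le\tilde T(\delta j/\varepsilon,j)$. By (3), these terms contribute at most
$$C_\varepsilon\Lambda(n)\sup_{j>\varepsilon n}\frac{\tilde T(\delta j/\varepsilon,j)}{\tilde\Lambda(j)}.$$

Letting $n\to\infty$, then $\delta\downarrow0$, then $\varepsilon\downarrow0$ shows that $T(\delta n,n)$ is negligible.

*The two special cases.* The index of $A\Lambda$ is $\alpha+\beta+\gamma-1>-1$. If it is positive, then
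$$\frac{I(\delta,n)}{\Lambda(n)}\le CA(n)\,\mathbb P\{(1-\delta)n\le\xi<n\}\longrightarrow C\big((1-\delta)^{-\alpha}-1\big).$$
If $h_n=O(1/(nA(n)))$, Karamata's theorem gives $\limsup_n I(\delta,n)/\Lambda(n)\le C\delta^{\alpha+\beta+\gamma}$. ∎

## 5. Classification of the limit laws

In this section we do not assume (R). We write $\Gamma_\omega$ for a gamma variable with shape $\omega$ and scale $1$.

**Theorem 5.1 (Possible scaling limits).** *Consider a critical scheme with $H$ aperiodic and $G$ satisfying* (G). *Up to a positive factor, every scaling limit has one of the following laws:*

(i) *$\mathrm{ML}(\alpha,\alpha\theta,\gamma)$ with $(\alpha,\gamma)$ admissible;*

(ii) *the point mass at $1$ or, if $\theta>0$, $\mathrm{Beta}(\theta,\gamma)$ with $\gamma>0$;*

(iii) *the mixture $(1-\pi)\,\mathrm{Gamma}(\theta)+\pi\,\mathrm{Gamma}(\theta+1)$ with $0\le\pi\le1$, where $\pi=1$ if $\theta\le0$.*

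The families (ii) and (iii) are limits of (i) as $\alpha\to1$ and $\alpha\to0$.

We randomize the size, as Darling and Kac [8] do. The random size then forms an exponential family with unknown weights $f_n$. Balkema, Klüppelberg, and Resnick [2] showed that affine normalizations of exponential families have only gamma and normal limits. Our normalization $n\mapsto a_n$ is nonlinear and also unknown. To handle it we use the classical link between monotone likelihood ratios and log-concavity.

**Proposition 5.2 (Gamma factorization).** *Let $\theta>0$, and let $X$ be a scaling limit. There is a positive variable $Y$, independent of $X$ and unique in law, with $XY\overset d=\Gamma_\theta$. For some $c>0$, one of the following holds.*

1. *$Y=c$.*
2. *$Y\overset d=cU^{1/\kappa}$, where $U$ is uniform on $(0,1)$ and $\kappa>0$.*
3. *$Y\overset d=c\,\Gamma_\omega^\alpha$, where $0<\alpha\le1$ and $\omega\ge\alpha\theta$. Moreover $A\in\mathrm{RV}(\alpha)$, $W\in\mathrm{RV}(\omega-\alpha\theta)$, and $a_n\sim cA(n)$.*

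*Proof. Step 1: the Boltzmann model.* For $t>0$ let $s=s(t)=1/B(1/t)$, so that $H(e^{-s})=e^{-t}$. The map $s\mapsto-\log H(e^{-s})$ is increasing and concave. Hence $s(t)$ is increasing and convex, with $s(0+)=0$. Define
$$\mathbb P_t\{N=n,\ K=k\}=\frac{f_{n,k}\,e^{-sn}}{F(e^{-s})},$$
and let $t\downarrow0$.

The variable $K$ has law $g_ke^{-kt}/G(e^{-t})$. By (2), $\mathbb E_te^{-\lambda tK}\to(1+\lambda)^{-\theta}$, so $tK\to\Gamma_\theta$ in distribution. Also $F(e^{-s})\to\infty$, so $N\to\infty$ in probability. Given $N=n$, the variable $K$ is distributed as $X_n$. Thus the conditional law of $K/a_N$ given $N$ tends in probability to the law of $X$.

It follows that $ta_N=tK/(K/a_N)$ is tight in $(0,\infty)$. Each subsequential limit $Y$ satisfies $XY\overset d=\Gamma_\theta$ with independent factors. Therefore
$$\mathbb EX^{i\tau}\;\mathbb EY^{i\tau}=\Gamma(\theta+i\tau)/\Gamma(\theta)\qquad(\tau\in\mathbb R). \tag{14}$$
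The right-hand side never vanishes, so (14) determines the law of $Y$. Hence $ta_N\to Y$ in distribution. From now on, suppose that $Y$ is not constant.

*Step 2: $\log Y$ has a log-concave density.* The likelihood ratio of $\mathbb P_{te^v}$ to $\mathbb P_t$ has the form
$$L_{t,v}(n)=C_{t,v}\exp\big(-(s(te^v)-s(t))\,n\big).$$
It is decreasing in $n$ for $v>0$ and increasing for $v<0$.

Let $\varphi_\varepsilon$ be the centred normal density with variance $\varepsilon$. Put $\phi_u(n)=\varphi_\varepsilon(\log(ta_n)-u)$ and $p_\varepsilon(u)=\mathbb E\varphi_\varepsilon(\log Y-u)$. Step 1 gives
$$\mathbb E_t[\phi_u]\to p_\varepsilon(u),\qquad\mathbb E_t[\phi_uL_{t,v}]\to p_\varepsilon(u+v).$$
For $v>0$, the ratio $\phi_{u+v}/\phi_u$ is nondecreasing in $n$, because $a_n$ is. Apply Chebyshev's inequality for oppositely monotone functions to the measure $\phi_u\,d\mathbb P_t$:
$$\mathbb E_t[\phi_{u+v}L_{t,v}]\;\mathbb E_t[\phi_u]\le\mathbb E_t[\phi_{u+v}]\;\mathbb E_t[\phi_uL_{t,v}].$$
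In the limit, $p_\varepsilon(u+2v)p_\varepsilon(u)\le p_\varepsilon(u+v)^2$. So the positive continuous density $p_\varepsilon$ is log-concave.

A nondegenerate weak limit of laws with log-concave densities has a log-concave density [12]. Letting $\varepsilon\downarrow0$, we see that $\log Y$ has such a density $p$. We take $p$ positive and continuous on an open interval $J$, and zero outside $J$.

*Step 3: convergence of likelihood ratios.* Let $\nu(y)=\min\{n\ge0:a_n\ge y\}$. If $u\in J$ and $u+v$ is not an endpoint of $J$, then
$$L_{t,v}\big(\nu(e^u/t)\big)\to p(u+v)/p(u). \tag{15}$$
Indeed, by monotonicity the left-hand side lies between the conditional $\mathbb P_t$-means of $L_{t,v}(N)$ given $\log(ta_N)\in E$, for $E=[u-\varepsilon,u)$ and $E=[u,u+\varepsilon)$. These means tend to $\int_Ep(x+v)\,dx\big/\int_Ep(x)\,dx$. Letting $\varepsilon\downarrow0$ gives (15).

For $v>0$ define
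$$\Delta_v(t)=s(te^v)-s(t),\qquad D_v(y)=\nu(ye^v)-\nu(y),\qquad d_v(u)=\log\frac{p(u+v)^2}{p(u)\,p(u+2v)}.$$
Call $u$ *allowed* if $u+v\in J$, at least one of $u$ and $u+2v$ lies in $J$, and neither is an endpoint of $J$. For allowed $u$ we claim that
$$\Delta_v(t)\,D_v(e^u/t)\to d_v(u)\in[0,\infty].$$
If $u\in J$, divide (15) at $u$ by (15) at $u+v$, and take logarithms. If $u+2v\in J$, do the same with $L_{te^v,-v}$ at the points $u+2v$ and $u+v$.

Replacing $(t,u)$ by $(te^x,u+x)$ leaves $e^u/t$ unchanged. So, whenever $u+x$ is allowed,
$$\Delta_v(te^x)\,D_v(e^u/t)\to d_v(u+x). \tag{16}$$

*Step 4: the shape of $p$.* By convexity, $\Delta_v(t)/t=\int_1^{e^v}s'(ty)\,dy$ is nondecreasing in $t$. By (16), $d_v$ is therefore nondecreasing on allowed points. If $J$ had a finite left endpoint $u_-$, then for small $v$ we would have $d_v(u_--v/2)=\infty$ and $d_v(u_-+v)<\infty$. Hence $J$ is unbounded on the left.

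If $\log p$ is affine on $J$, integrability forces a positive slope and a finite right endpoint. This is case 2.

Otherwise there are $u$ and $v>0$ with $u,u+2v\in J$ and $d_v(u)>0$. For all $x$ near $0$, (16) gives
$$\frac{\Delta_v(te^x)}{\Delta_v(t)}\to\frac{d_v(u+x)}{d_v(u)}\in(0,\infty).$$
By the characterization theorem, $\Delta_v$ is regularly varying at $0$. Its index is at least $1$, since $\Delta_v(t)/t$ is nondecreasing. Call this index $1/\alpha$. By (16), $D_v(y)\sim d_v(u)/\Delta_v(e^u/y)$, so $D_v\in\mathrm{RV}(1/\alpha)$.

Telescoping and Potter's bounds now give
$$s(t)=\sum_{i\ge1}\Delta_v(te^{-iv})\sim\frac{\Delta_v(t)}{e^{v/\alpha}-1},\qquad\nu(y)=\sum_{i\ge1}D_v(ye^{-iv})\sim\frac{D_v(y)}{e^{v/\alpha}-1}.$$
The first relation shows that $A\in\mathrm{RV}(\alpha)$. Together they show that $\nu(y)$ is asymptotic to a constant multiple of $1/s(1/y)=B(y)$. Since $\nu(a_n)\le n<\nu((1+\varepsilon)a_n)$ for every $\varepsilon>0$, we get $a_n\sim cA(n)$ for some $c>0$.

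*Step 5: identification of $Y$.* Since $t=1/A(1/s)$, Step 1 now says that $cA(N)/A(1/s)\to Y$. Thus $sN\to(Y/c)^{1/\alpha}$ in distribution. For $\lambda\ge1$,
$$\frac{F(e^{-\lambda s})}{F(e^{-s})}=\mathbb E_te^{-(\lambda-1)sN}\to\mathbb E\exp\big(-(\lambda-1)(Y/c)^{1/\alpha}\big).$$
By the characterization theorem, $F(e^{-1/x})\in\mathrm{RV}(\omega)$ for some $\omega$, and the limit equals $\lambda^{-\omega}$. As $Y>0$, we have $\omega>0$ and $(Y/c)^{1/\alpha}\overset d=\Gamma_\omega$.

Finally, $W(x)=F(e^{-1/x})/G(e^{-1/A(x)})$ has index $\omega-\alpha\theta$. This index is nonnegative because $W$ is nondecreasing. ∎

*Proof of Theorem 5.1.* Let $\theta>0$ and apply (14). In case 3,
$$\mathbb E(cX)^{i\tau}=\frac{\Gamma(\theta+i\tau)\,\Gamma(\omega)}{\Gamma(\theta)\,\Gamma(\omega+i\alpha\tau)}.$$
With $\gamma=\omega-\alpha\theta$, this is (i) if $\alpha<1$ and (ii) if $\alpha=1$. Case 1 gives (iii) with $\pi=0$.

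In case 2, $\mathbb E(cX)^{i\tau}=(1+i\tau/\kappa)\Gamma(\theta+i\tau)/\Gamma(\theta)$. This is the transform of the combination in (iii) with $\pi=\theta/\kappa$. Nonnegativity of its density near $0$ forces $\pi\le1$.

Now let $\theta\le0$. The core size of the scheme $(zG',H,M)$ is the size-biased version of $X_n$. Because the means converge, the size-biased version $X^*$ of $X$ is a scaling limit of that scheme, with the same $a_n$. So $X^*$ belongs to the list for the parameter $\theta+1\in(0,1]$.

Also $\mathbb E(1/X^*)=1/\mathbb EX<\infty$. This excludes every law whose density is at least $cx^\theta$ near $0$. What remains is $\mathrm{ML}(\alpha,\alpha(\theta+1),0)$, the point mass, and $\mathrm{Gamma}(\theta+2)$. Removing the size bias gives the stated laws. ∎

**Corollary 5.3 (Regular variation is necessary).** *If $(\alpha,\gamma)$ is admissible and $\mathrm{ML}(\alpha,\beta,\gamma)$ is a scaling limit, then* (R) *holds and $a_n\sim A(n)$.*

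*Proof.* By size-biasing as above, we may assume $\theta>0$. Then (14) gives $Y\overset d=\Gamma_{\beta+\gamma}^\alpha$. This variable is unbounded, so case 3 of Proposition 5.2 holds, with some parameters $(c,\alpha',\omega)$. The density of $\log(c\,\Gamma_\omega^{\alpha'})$ is proportional to $\exp\big(\omega u/\alpha'-(e^u/c)^{1/\alpha'}\big)$, which determines these parameters. Hence $(c,\alpha',\omega)=(1,\alpha,\beta+\gamma)$. ∎

## 6. Size-refined composition scheme

The mixed Poisson transition of [4, Theorem 5.1] extends to the whole domain of attraction, for component sizes $o(n)$.

**Corollary 6.1 (Mixed Poisson transition).** *Assume the equivalent statements of Theorem 4.1. Let $J_n$ be sets of positive integers with $\max J_n=o(n)$ and $\zeta_n:=A(n)\sum_{j\in J_n}h_j>0$. Let $X_{n,J_n}$ count the components with size in $J_n$. Then, in distribution:*

(i) *$X_{n,J_n}/\zeta_n\to X$ if $\zeta_n\to\infty$;*

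(ii) *$X_{n,J_n}$ tends to a Poisson variable with random mean $\zeta X$ if $\zeta_n\to\zeta\in(0,\infty)$;*

(iii) *$X_{n,J_n}\to0$ if $\zeta_n\to0$.*

*Proof.* The factorial moment of order $s$ equals
$$\frac1{f_n}\sum_{j_1,\dots,j_s\in J_n}h_{j_1}\cdots h_{j_s}\,[z^{n-j_1-\dots-j_s}]\,G^{(s)}(H(z))M(z).$$
Passing from $G$ to $G^{(s)}$ multiplies $b_r$ and $\Lambda$ asymptotically by $(\theta+1)\cdots(\theta+s)A^s$. As $A$ is increasing, condition (b) is preserved. So (6) gives
$$[z^n]\,G^{(s)}(H(z))M(z)\sim f_nA(n)^sZ_{\theta+s}/Z_\theta .$$
The factorial moment is therefore asymptotic to $\zeta_n^s\,\mathbb EX^s$. Since $X$ has all exponential moments, the method of moments gives the three limits, as in [14]. ∎

## 7. Applications and examples

### 7.1. Power singularities

In a pure scheme of [4], singularity analysis gives, after our normalization,
$$g_k\sim ck^{-\lambda_G-1},\qquad h_n\sim c'n^{-\lambda_H-1},\qquad m_n=O(n^{-\lambda_M-1}).$$
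If $\rho_M>1$, then $m_n$ decays exponentially. Thus (G) and (R) hold with $\theta=-\lambda_G$, $\alpha=\lambda_H$, and $\gamma=\max(0,-\lambda_M)$.

The prefactor is regular; for $\theta<0$ this follows from $\lambda_M>\lambda_G\lambda_H$. Also $h_n=O(1/(nA(n)))$. Hence Theorems 4.1 and 4.6 contain [4, Theorem 4.1]. The case $\theta=0$, $M=1$ gives the limit law for the cycle scheme of [4].

### 7.2. Sharpness of the two thresholds

Suppose $\alpha+\beta+\gamma<1$. Choose $\alpha<\alpha'<\min(1,1-\beta-\gamma)$ and, with $c>0$ small, let
$$H(z)=1-(1-z)^\alpha+c\sum_{i\ge1}2^{-i\alpha'}\big(z^{2^i}-z\big).$$
All $h_j$ are positive, and $H(z)=1-(1-z)^\alpha+O(|1-z|^{\alpha'})$ on the whole closed unit disc. Yet $h_n\ge cn^{-\alpha'}$ for $n=2^i$, which violates (12) for $r=1$. The Mittag-Leffler limit therefore fails for every $G$ and $M$ with indices $\theta$ and $\gamma$. In particular, $\Delta$-analyticity cannot simply be deleted from the theorem of [4].

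Suppose instead $\beta<1$, and start from any scheme satisfying (R). Add $\sum_i2^{i(\gamma-\varepsilon)}z^{2^i}$ to $M$, where $0<\varepsilon<1-\beta$. Condition (R) is preserved, but (12) fails for $r=0$.

### 7.3. Components whose sizes are perfect powers

Fix an integer $d\ge2$, and take $\theta>0$, $\gamma\ge0$, $0<\alpha<1$. With $c$ chosen so that $H(1)=1$, let
$$G(z)=(1-z)^{-\theta},\qquad H(z)=c\sum_{l\ge1}l^{-1-d\alpha}z^{l^d},\qquad M(z)=(1-z)^{-\gamma}.$$
By Fabry's gap theorem, the unit circle is a natural boundary of $H$.

**Corollary 7.1.** *This scheme has the scaling limit $\mathrm{ML}(\alpha,\beta,\gamma)$ if and only if $\alpha+\beta+\gamma>1-1/d$.*

*Proof.* The series $H$ is aperiodic, since a prime $p$ never divides $p^d-1$. Put $\sigma=\alpha+\beta+\gamma$. Then $A(n)\sim cn^\alpha$, $\Lambda(n)\sim c'n^{\sigma-1-\alpha}$, and $M$ is regular.

The $d$-th powers in $[n/2,n]$ have gaps of order $n^{1-1/d}$ and masses of order $n^{-\alpha-1/d}$. The necessary condition $h_n=o(\Lambda(n))$ thus reads $\sigma>1-1/d$.

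Conversely, Theorem 4.6 settles $\sigma>1$. For $1-1/d<\sigma\le1$ and $\delta\le1/2$, separate the largest power below $n$ from the others:
$$I(\delta,n)\le Cn^{-\alpha-1/d}\Big(1+\sum_{1\le l\le C\delta n^{1/d}}\big(l\,n^{1-1/d}\big)^{\sigma-1}\Big)\le\big(o(1)+C\delta^\sigma\big)\Lambda(n).$$
So $I$ is negligible. ∎

## 8. Conclusion

For a regularly varying outer construction, we have determined the exact domain of attraction of each three-parameter Mittag-Leffler law. We have also shown that these laws and their boundary cases are the only scaling limits.

The converse statements use hypothesis (G), a monotone normalization, and convergence of the mean when $\theta\le0$. All three hold in the theorem of [4]. We do not know whether they can be removed. The exact domains of attraction of the boundary laws (ii) and (iii) in Theorem 5.1 are also left open.

## References

1. F. Baeriswyl and B. Stufler. The critical Cauchy boundary for Gibbs partitions. arXiv:2611.05285, 2026.
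2. A. A. Balkema, C. Klüppelberg, and S. I. Resnick. Limit laws for exponential families. *Bernoulli* 5, 1999.
3. C. Banderier, P. Flajolet, G. Schaeffer, and M. Soria. Random maps, coalescing saddles, singularity analysis, and Airy phenomena. *Random Structures Algorithms* 19, 2001.
4. C. Banderier, M. Kuba, and M. Wallner. Phase transitions of composition schemes: Mittag-Leffler and mixed Poisson distributions. *Ann. Appl. Probab.* 34, 2024. arXiv:2103.03751.
5. N. H. Bingham, C. M. Goldie, and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.
6. N. Bosio, M. Kuba, and B. Stufler. Gibbs partitions and lattice paths. arXiv:2411.03930.
7. F. Caravenna and R. Doney. Local large deviations and the strong renewal theorem. *Electron. J. Probab.* 24, no. 72, 2019.
8. D. A. Darling and M. Kac. On occupation times for Markoff processes. *Trans. Amer. Math. Soc.* 84, 1957.
9. R. A. Doney. One-sided local large deviation and renewal theorems in the case of infinite mean. *Probab. Theory Related Fields* 107, 1997.
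10. R. A. Doney. The strong renewal theorem with infinite mean via local large deviations. arXiv:1507.06790, 2015.
11. R. Gorenflo, Y. Luchko, and F. Mainardi. Analytical properties and applications of the Wright function. *Fract. Calc. Appl. Anal.* 2, 1999.
12. I. A. Ibragimov. On the composition of unimodal distributions. *Theory Probab. Appl.* 1, 1956.
13. I. A. Ibragimov and Yu. V. Linnik. *Independent and Stationary Sequences of Random Variables*. Wolters-Noordhoff, 1971.
14. M. Kuba and A. Panholzer. On moment sequences and mixed Poisson distributions. *Probab. Surv.* 13, 2016.
15. B. Stufler. Gibbs partitions: a comprehensive phase diagram. *Ann. Inst. Henri Poincaré Probab. Stat.* 60, 2024. arXiv:2204.06982.
16. B. Stufler. Poisson-Dirichlet graphons and permutons. arXiv:2601.14166, 2026.
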